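# A short proof of the space lower bound for diameter in dynamic streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanna, Padaki, Singal and Waingarten proved that, in some $n$-point metric, $c$-approximating the diameter of a dynamic stream requires $\tilde\Omega(n^{1/(2\lceil c\rceil-1)})$ bits. We give a self-contained proof of about two pages, with a better exponent. A maximality argument turns any $s$-bit algorithm into a random $s\times n$ matrix with entries in $\{-1,0,1\}$. There are only $3^{sn}$ such matrices, and a random subgraph of a high-girth graph defeats all of them at once.

## 1. Introduction

### The model

We use the model of [KPSW25]. A *stream* is a finite sequence of updates $\pm e_i$, where $e_1,\dots,e_n$ is the standard basis of $\mathbb Z^n$. A stream is *Boolean* if its sum lies in $\{0,1\}^n$, and *null* if its sum is $0$. Its length and its partial sums are unrestricted.

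A deterministic algorithm consists of a set of states, a start state, a rule giving the next state from the current state and update, and an output for each state. A randomized algorithm draws a seed from a finite set and runs a deterministic algorithm that depends on the seed.

Call a state *final* if some Boolean stream leads to it from the start state. An algorithm is an *$s$-bit algorithm* if it has at most $2^s$ final states for each seed. Neither the seed nor the non-final states are charged. A lower bound on $s$ therefore bounds both the usual worst-case memory and the measure $\mathcal S^+(\mathcal A,1)$ of [KPSW25].

Fix a metric $d$ on $[n]$, on which the algorithm may depend arbitrarily. For $x\in\{0,1\}^n$, let $\operatorname{diam}(x)$ be the diameter of the support of $x$. As in [KPSW25], a *$c$-approximation* is a number $\eta$ with
$$\operatorname{diam}(x)/c<\eta\le \operatorname{diam}(x),$$
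read as $\eta=0$ when the diameter is $0$. We require a correct answer with probability at least $2/3$ on each Boolean stream, and nothing on other streams. Logarithms are base 2.

### Previous work

The main theorem of [KPSW25] is the following.

> For every $c\ge1$ there is a metric on $[n]$ for which $c$-approximating the diameter requires $\tilde\Omega(n^{1/(2\lceil c\rceil-1)})$ bits.

That paper also gives an $n^{O(1/c)}$ upper bound. Its lower bound has four stages:

1. A reduction to path-independent algorithms, following Ganguly [G08] and Li, Nguyen and Woodruff [LNW14].
2. A reduction to linear sketches for scale-invariant problems, using random products of prime powers and a coupling. The matrix entries can be as large as $n^{n/2}$.
3. A duality argument, on inputs with factorially large multiplicities, that turns the sketch into a low-rank matrix with a prescribed zero pattern.
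4. An adaptation of the lower bound of Alon, Balla, Gishboliner, Mond and Mousset [ABGMM20] on the real minrank of random graphs.

To my knowledge, this is the only previous proof with an exponent of order $1/c$. Two later papers treat Euclidean space and obtain an exponent of order $1/(c^2\log(c+1))$. Padaki, Singal and Waingarten [PSW26] keep stages 1–3 and replace stage 4. Giliberti and Hajiaghayi [GH26] give a direct entropy argument that works even for streams of linear length. Neither result implies the theorem above.

### What is new

For an integer $k\ge2$, the *$k$-gap problem* is to answer "near" if $\operatorname{diam}(x)\le1$ and "far" if $\operatorname{diam}(x)\ge k$. Otherwise either answer is correct. A $c$-approximation with $c\le k$ solves this problem: answer "far" exactly when $\eta>1$.

**Theorem 1.** *Let $k\ge2$, and let $\Gamma$ be a graph on $[n]$ with $m$ edges and no cycle shorter than $2k$. Let $s$ be an integer with*
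$$1\le s\le \frac{m}{10^4\,n\log(2n+1)}.$$
*Then there is a metric on $[n]$ for which no $s$-bit algorithm solves the $k$-gap problem.*

**Corollary 2.** *For every $c\ge1$ and $n\ge2$ there is a metric on $[n]$ for which $c$-approximating the diameter requires*

- $\Omega(n/\log n)$ *bits if $c\le2$;*
- $\Omega\big(n^{1/(2\lceil c\rceil-2)}/\log n\big)$ *bits if $c>2$.*

*The implied constants are absolute.*

Corollary 2 implies the theorem of [KPSW25] for every $c\ge1$, and improves its exponent for every $c>1$. It also assumes correctness only on Boolean streams, whereas the original proof uses correctness on streams with very large final multiplicities.

The main contribution is the proof. Stage 1 is reproved in a few paragraphs. Stage 2 is replaced by a short maximality argument. Stages 3 and 4 are replaced by a telescoping sum and a union bound. Scale invariance, duality and minrank are not used.

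### Tools

Beyond the basic properties of entropy, we use three textbook facts.

- **Markov chains** [LP17]. Consider a finite Markov chain in which every state has a self-loop. From any start, the distribution after $t$ steps converges as $t\to\infty$. The limit is supported on *recurrent* states, meaning states $q$ that can be reached from every state reachable from $q$. If the start lies in a closed communicating class $C$, the limit $\pi_C$ depends only on $C$.
- **Fano's inequality** [CT06]. If a fair bit $Z$ can be guessed from $W$ with probability at least $2/3$, then $I(Z;W)\ge \frac53-\log 3>\frac2{25}$.
- **Azuma's inequality** [AS16]. For $\lambda>0$, a sum of $m$ martingale differences, each in $[-1,1]$, is at least $\lambda$ with probability at most $\exp(-\lambda^2/(2m))$.

## 2. From an algorithm to a small matrix

The following lemma uses nothing about diameter.

**Lemma 3.** *Let $s\ge1$ be an integer, and suppose an $s$-bit algorithm solves a problem. Then there is a random pair $(T,D)$, with $T\in\{-1,0,1\}^{s\times n}$ and $D$ a function on $\mathbb Z^s$, such that for every $x\in\{0,1\}^n$,*
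$$\Pr\big[D(Tx)\text{ is a correct answer for }x\big]\ge 2/3.$$

**Proof.** Fix a distribution that gives positive probability to each of the countably many null streams, including the empty one. For each seed, feeding the algorithm independent samples from this distribution defines a Markov chain on its finitely many final states. Every state has a self-loop. One state is reachable from another in this chain exactly when some null stream leads there.

*Step 1: a congruence.* Fix a seed, and a recurrent state $q$ to which some null stream leads from the start state. For $x\in\mathbb Z^n$, let $C(x)$ be the nonempty set of states reached from $q$ by streams with sum $x$. We claim that for all $x,z\in\mathbb Z^n$ and $p\in C(x)$,
$$\{\text{states reached from }p\text{ by streams with sum }z\}=C(x+z).\tag{1}$$

The inclusion $\subseteq$ is clear. For the converse, start at $p$ and apply any stream with sum $-x$. The resulting state is in $C(0)$, so by recurrence some null stream leads back to $q$. From $q$, we can reach any state of $C(x+z)$ by a stream with sum $x+z$. The three streams together have sum $z$, which proves (1).

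By (1), if $C(x)$ and $C(y)$ share a state, then $C(x+z)=C(y+z)$ for all $z$. In particular, any two of these sets are equal or disjoint. Write $x\equiv y$ when $C(x)=C(y)$. This equivalence relation is invariant under translation, so congruences can be added.

*Step 2: the matrix.* Choose a maximal set $B\subseteq[n]$ such that the $2^{|B|}$ zero-one vectors supported in $B$ are pairwise incongruent. Their sets $C(\cdot)$ are disjoint nonempty sets of final states, so $|B|\le s$.

We claim that every $e_i$ is congruent to a vector $w_i\in\{-1,0,1\}^n$ supported in $B$. For $i\in B$, take $w_i=e_i$. For $i\notin B$, maximality gives two distinct congruent zero-one vectors supported in $B\cup\{i\}$. They differ in coordinate $i$, since otherwise cancelling that coordinate would contradict the choice of $B$. Thus $e_i+a\equiv b$ for some zero-one vectors $a,b$ supported in $B$, and we take $w_i=b-a$.

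Let $T$ be the matrix whose $i$th column is $w_i$ restricted to $B$, padded with zero rows to have $s$ rows. For $x\in\{0,1\}^n$, adding congruences gives $x\equiv\sum_i x_iw_i$. Hence **$Tx$ determines $C(x)$**.

*Step 3: the decoder.* Given $x\in\{0,1\}^n$, feed the algorithm $t$ random null streams, then insert the points of $x$, then feed it $t$ more random null streams. The whole stream has sum $x$ and is independent of the seed. So the answer is correct with probability at least $2/3$.

Let $t\to\infty$. The seed and the state after the first $t$ null streams converge in distribution to a pair $(\rho,q)$ of the kind fixed in Step 1. The law of this pair does not depend on $x$. Given $(\rho,q)$, inserting $x$ leads into $C(x)$, which is a closed communicating class by (1) with $z=0$. The law of the last state therefore converges to $\pi_{C(x)}$.

There are finitely many seeds and final states, so the success probability passes to the limit. That is, if we draw $(\rho,q)$ and then a state from $\pi_{C(x)}$, the output of that state is correct for $x$ with probability at least $2/3$.

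Now draw $(\rho,q)$ and build $T$ as in Step 2. For each class $C(x)$ with $x\in\{0,1\}^n$, draw one state from $\pi_{C(x)}$, and let $D(Tx)$ be its output. This is well defined because $Tx$ determines $C(x)$. Give $D$ a fixed value elsewhere. ∎

## 3. Proof of Theorem 1

We delete a random half of the edges of $\Gamma$ and assign each edge an amount of information. A correct sketch must carry much information on the deleted edges. A small sketch can carry only a little on the kept edges. But the amount on an edge is determined before its coin is tossed, so the two totals are nearly equal.

**The metric.** Form $G\subseteq\Gamma$ by keeping each edge independently with probability $1/2$. Let $\operatorname{dist}_G$ be the shortest-path distance, possibly infinite, and put
$$d_G(a,b)=\min\big\{k,\ \lceil \operatorname{dist}_G(a,b)/2\rceil\big\}.$$
This is a metric because $t\mapsto\min\{k,\lceil t/2\rceil\}$ is nondecreasing, subadditive, and zero only at $0$.

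**The test inputs.** Let $X_1,\dots,X_n$ be independent fair bits, and write $X_S=\sum_{j\in S}X_je_j$ for $S\subseteq[n]$. Write each edge of $\Gamma$ as $vu$ with $v<u$, and define
$$S_{vu}=\{j:\ v<j<u,\ vj\in G\},\qquad Y_{vu}=e_v+X_{S_{vu}}+X_ue_u\ \in\{0,1\}^n .$$

If $X_u=0$, then $Y_{vu}$ consists of $v$ and some of its neighbours in $G$, so its diameter is at most $1$.

If $X_u=1$, then $Y_{vu}$ contains both $v$ and $u$. When the edge $vu$ is deleted, any path from $v$ to $u$ in $G$ forms a cycle of $\Gamma$ together with $vu$. Such a path has length at least $2k-1$, so $d_G(v,u)=k$. Therefore:
$$\text{if }vu\notin G,\text{ the correct answer on }Y_{vu}\text{ is “far” when }X_u=1\text{ and “near” when }X_u=0.\tag{2}$$

**The information on an edge.** For fixed $G$ and fixed $T\in\{-1,0,1\}^{s\times n}$, define
$$\Delta_{vu}(T)=I(X_u;\,TY_{vu})=H\big(TX_{S_{vu}\cup\{u\}}\big)-H\big(TX_{S_{vu}}\big)\ \in[0,1].$$
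The entropies are over the bits $X_j$ only. The second equality holds because $X_u$ is independent of $X_{S_{vu}}$, and adding a constant vector does not change entropy. Let $\mathrm{Kept}(T)$ and $\mathrm{Del}(T)$ be the sums of $\Delta_{vu}(T)$ over the kept edges and the deleted edges, respectively.

**(a) The kept edges carry little information.** Fix $v$. The sum over the kept edges $vu$ telescopes to $H(TX_N)$, where $N=\{u>v: vu\in G\}$. Since $TX_N\in\{-n,\dots,n\}^s$, this entropy is at most $s\log(2n+1)$. Summing over $v$ gives, for every $G$ and $T$,
$$\mathrm{Kept}(T)\le ns\log(2n+1)\le m/10^4 .$$

**(b) For some $G$, so do the deleted edges.** Fix $T$, and toss the coins of the edges in lexicographic order. The number $\Delta_{vu}(T)$ depends only on $S_{vu}$, which is known before the coin of $vu$ is tossed. That coin decides whether $\Delta_{vu}(T)$ enters $\mathrm{Del}(T)-\mathrm{Kept}(T)$ with sign $+$ or $-$. This difference is thus a sum of $m$ martingale differences in $[-1,1]$. By Azuma's inequality and $m\ge10^4sn$,
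$$\Pr_G\big[\mathrm{Del}(T)-\mathrm{Kept}(T)\ge m/50\big]\le \exp(-m/5000)\le \exp(-2sn).$$

There are $3^{sn}$ matrices $T$, and $3^{sn}\exp(-2sn)<1/2$. By symmetry, at least $m/2$ edges are deleted with probability at least $1/2$. So we can fix a graph $G$ with at least $m/2$ deleted edges such that
$$\mathrm{Del}(T)<\frac m{50}+\frac m{10^4}<\frac m{25}\qquad\text{for every }T\in\{-1,0,1\}^{s\times n}.\tag{3}$$

**(c) A correct algorithm contradicts (3).** Suppose an $s$-bit algorithm solves the $k$-gap problem for $d_G$. Draw $(T,D)$ from Lemma 3, independently of the bits $X_j$. For each deleted edge $vu$, statement (2) shows that $D(TY_{vu})$ predicts $X_u$ with probability at least $2/3$. By independence and Fano's inequality,
$$\mathbb E_T\,\Delta_{vu}(T)=I(X_u;\,TY_{vu}\mid T,D)=I(X_u;\,T,D,TY_{vu})>\frac2{25}.$$
Summing over the at least $m/2$ deleted edges gives $\mathbb E_T\,\mathrm{Del}(T)>m/25$. This contradicts (3). ∎

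## 4. Proof of Corollary 2

It remains to choose $\Gamma$. For $c\le2$, take $k=2$ and a balanced complete bipartite graph, which has $m=\lfloor n^2/4\rfloor$ edges and no triangle.

For $c>2$, take $k=\lceil c\rceil$ and use the classical greedy construction. Put $r=\lfloor (n/2)^{1/(2k-2)}\rfloor$. Let $\Gamma$ be edge-maximal among graphs on $[n]$ with maximum degree at most $r$ and no cycle shorter than $2k$.

If a vertex $v$ has degree less than $r$, then every other such vertex lies within distance $2k-2$ of $v$, since otherwise we could join the two. The number of vertices of degree less than $r$ is therefore at most
$$1+(r-1)+\dots+(r-1)^{2k-2}\le r^{2k-2}\le n/2 .$$
Hence $m\ge nr/4\ge n^{1+1/(2k-2)}/16$.

In both cases, apply Theorem 1 with $s=\lfloor m/(10^4n\log(2n+1))\rfloor$. If this integer is $0$, the claimed bound is trivial. ∎

## 5. Remarks and credits

**Denser graphs.** Any denser graph of high girth improves the bound at once. For fixed $k=\lceil c\rceil\ge3$, Lazebnik, Ustimenko and Woldar [LUW95] construct graphs with $\Omega_k(n^{1+2/(3k-5)})$ edges and no cycle shorter than $2k$. Theorem 1 then gives $\Omega_k(n^{2/(3k-5)}/\log n)$ bits. Erdős's girth conjecture would give $\Omega_k(n^{1/(k-1)}/\log n)$ bits.

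**Scope.** Like the proof in [KPSW25], ours uses correctness on arbitrarily long streams with unrestricted partial sums. Such assumptions matter for reductions to linear sketches [KP20]. We do not recover the Euclidean result of [PSW26] or the short-stream result of [GH26].

**Sources of the ideas.**

- Steps 1 and 3 of Lemma 3 are a compressed form of the path-independence argument of [G08, LNW14].
- Step 2 is the standard argument from additive combinatorics that a maximal dissociated subset spans the whole set with coefficients in $\{-1,0,1\}$; see [TV06]. Kallaugher and Price [KP20] also build sketches from collisions between states. Here each relation $e_i\equiv w_i$ has coefficient $1$ on $e_i$. No denominators arise, which is why scale invariance is unnecessary.
- Playing the many subgraphs of a high-girth graph against a small family of representations is the method of Matoušek [M96] for embeddings and of Thorup and Zwick [TZ05] for distance oracles.
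- Test inputs made of a neighbourhood and one far point come from [KPSW25]. An anchor point, and entropy increments in place of rank, also appear in [GH26].
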